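# Mixing times of transition path sampling: dimension-free bounds, logarithmic in the barrier height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transition path sampling is a Metropolis–Hastings algorithm for the trajectories along which a diffusion passes from one metastable state to another. It is used because it is believed to avoid the exponentially long wait for a transition. We prove bounds on its mixing time for overdamped Langevin dynamics, covering one-way and two-way shooting with general shooting-point weights. Up to logarithms and time scales of a single shot, the mixing time from a warm start is bounded above and below by a Poincaré constant of the transition state ensemble. For concave–convex barriers of fixed condition number, the mixing time is of the exact order of the logarithm of the barrier height, uniformly in the dimension. For a generic potential at temperature $\varepsilon$ without intermediate states, it is $O(\log(1/\varepsilon))$.

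## 1. Introduction

This article determines how many steps transition path sampling (TPS) needs to produce a typical reactive trajectory. Consider the diffusion

$$
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t \tag{1}
$$

in $\mathbb R^d$, which is reversible for $\pi(dx)=e^{-V(x)}dx$. Let $A$ and $B$ be disjoint closed sets, put $\Omega=\mathbb R^d\setminus(A\cup B)$, and let $\tau$ be the exit time from $\Omega$. A path $\gamma$ of duration $|\gamma|$ is *reactive* if it starts in $A$, ends in $B$, and lies in $\Omega$ in between. The *transition path ensemble* $\nu$ is the law of a typical reactive segment of the stationary process.

Direct simulation yields one reactive segment in a time exponential in the height of the barrier between $A$ and $B$. TPS [3, 9] instead runs a Markov chain on reactive paths with invariant law $\nu$. The method rests on the expectation that this chain mixes quickly, even for high barriers and in high dimension, provided that the reaction follows a single channel. We turn this expectation into a theorem for the dynamics (1), and we prove a converse.

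### 1.1. The shooting algorithm

Fix a measurable weight $\sigma\ge0$ on $\Omega$ and put $L(\gamma)=\int_0^{|\gamma|}\sigma(\gamma_t)\,dt$. We require $0<L<\infty$ $\nu$-almost surely. The standard choice is $\sigma\equiv1$, which uses no information about the reaction.

**Algorithm 1 (flexible-length shooting).** Given a reactive path $\gamma$:

1. Draw a time $t$ with density $\sigma(\gamma_t)/L(\gamma)$. The point $x=\gamma_t$ cuts $\gamma$ into a backward half and a forward half.
2. In *two-way* shooting, discard both halves. In *one-way* shooting, discard one half, chosen by a fair coin.
3. Replace each discarded half by an independent solution of (1), started at $x$ and stopped at $\tau$. A backward half is inserted in reversed time. Call the result $\gamma'$.
4. If $\gamma'$ is reactive, accept it with probability $1\wedge L(\gamma)/L(\gamma')$. In all other cases keep $\gamma$.

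These are the continuous-time forms of the usual rules; see [13, Sec. II E]. We write $P$ for either kernel, and all theorems below hold for both.

For $\delta\in(0,1/4]$ and $M\ge1$, let $t_{\rm mix}(\delta,M)$ be the least $n$ such that

$$
\|\nu_0P^n-\nu\|_{\rm TV}\le\delta\qquad\text{whenever}\qquad \|d\nu_0/d\nu\|_{L^2(\nu)}\le M .
$$

### 1.2. Overview of main results

Let $q(x)=\mathbb P_x(X_\tau\in B)$ be the committor, and set

$$
\mathrm{cap}=\int_\Omega|\nabla q|^2d\pi,\qquad \mu=\frac{\pi|_\Omega}{\mathrm{cap}},\qquad w=q(1-q),
$$

$$
\Sigma=\{\tfrac14\le q\le\tfrac34\},\qquad a=\mathbf 1_\Sigma|\nabla q|^2,\qquad \rho=2a\,\mu .
$$

The measure $\rho$ is a probability measure, which we call the *transition state ensemble*. Let $K(\eta)$ be the least $K\ge1$ such that

$$
\operatorname{Var}_\rho g\le K\int w^2|\nabla g|^2d\mu+\eta\qquad\text{for all smooth }g:\Omega\to[0,1]. \tag{2}
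$$

This dimensionless constant is large when the transition states split into well-separated channels.

**Main Result 1.** *Up to logarithmic factors and a change of accuracy parameters,*

$$
K\,t_*/\Theta\ \lesssim\ t_{\rm mix}\ \lesssim\ K\,\Lambda T,
$$

*where $t_*,\Theta,T$ and $1/\Lambda$ are time scales of a single shot. For the weight $\sigma=a$ these time scales drop out, and $t_{\rm mix}$ equals $K$ in the same sense.*

The precise statements are Theorems 1 and 2 and Corollary 1. The next two results, Theorems 3 and 4, assume nothing about the committor.

**Main Result 2.** *Let $\Omega$ be a slab on which $V$ is strongly concave across the slab and strongly convex along it, with condition number $\kappa$, and let the drift point outward at its faces. Let $H$ be the barrier parameter of Assumption 2. Then, for $\sigma\equiv1$ and with universal constants,*

$$
c\,\kappa^{-1}\log H\le t_{\rm mix}(\tfrac14,2),\qquad t_{\rm mix}(\delta,M)\le C\kappa^4\log H\,\log^4(\kappa M/\delta).
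$$

**Main Result 3.** *For a generic potential at temperature $\varepsilon\to0$, shooting with $\sigma=a$ mixes in $O(1)$ steps. If there are no intermediate states, standard shooting mixes in $O(\log(1/\varepsilon))$ steps.*

### 1.3. Relevant literature

TPS and the shooting move were introduced in [9]; see [3] for a review. Falkner et al. [13] give a recent treatment of detailed balance for its variants. Weights that concentrate the shooting points near the barrier are studied in [18], and further variants appear in [16, 23]. The difficulty caused by several reaction channels is well known in practice [2]. The efficiency of these schemes is mostly assessed numerically. Van Erp [25] gives an analytical comparison of path sampling with other rate methods on a two-dimensional model barrier. We know of no earlier bound on the mixing time of Algorithm 1.

The ensemble $\nu$ is described by transition path theory [12], which Lu and Nolen [22] put on a rigorous footing. They remark that their results might be used to analyse sampling methods. The weight $|\nabla q|^2\pi$ was proposed as a definition of the transition state ensemble in [19]. Logarithmic crossing times at low temperature are classical [7, 20]. They bound the cost of one shot, but not the number of shots.

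Dimension-free spectral gaps for Metropolis–Hastings on function spaces are proved in [15], for targets with a regular density relative to a Gaussian measure. The shooting proposal is likewise reversible for a reference law, that of the unconditioned process. Here, however, the target is conditioned on a rare event, the paths have random duration, and a spectral gap can fail (Remark 1). We therefore use weak Poincaré inequalities [1, 24].

### 1.4. An illustrative example

**Example 1.** A particle on a parabolic barrier is attached to a chain of oscillators:

$$
V_0(x)=-\frac{x_1^2}{2}+\sum_{i=2}^d\frac{x_i^2}{2}+\frac18\sum_{i=1}^{d-1}\cos(x_{i+1}-x_i),\qquad |x_1|\le1 .
$$

Take $A=\{x_1\le-1\}$, $B=\{x_1\ge1\}$ and

$$
dX_t=-\nabla V_0(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t. \tag{3}
$$

In the variable $\xi=x/\sqrt\varepsilon$, this is (1) with $V(\xi)=V_0(\sqrt\varepsilon\,\xi)/\varepsilon$. The barrier has height of order $1/\varepsilon$. We will see that standard shooting mixes in order $\log(1/\varepsilon)$ steps, uniformly in $d$. ◊

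### 1.5. Outline of the article

Section 2 collects facts about $q$, $\nu$ and $P$. Section 3 states the general bounds, and Section 4 applies them. Section 5 discusses their scope. All proofs are in the appendices.

## 2. Preliminaries

### 2.1. Notation and potential theory

Throughout, $V$ is smooth and $\Omega$ is connected. The sets $A,B$ are closures of nonempty open sets with smooth boundary, at positive distance from each other. We assume $\pi(\Omega)<\infty$. Changing $V$ outside $\overline\Omega$, we may then assume $\pi(\mathbb R^d)<\infty$, so that $X$ is recurrent. On $\Omega$ we have $0<q<1$ and $\mathcal Lq=0$, where $\mathcal L=\Delta-\nabla V\cdot\nabla$.

The letters $c,C$ denote positive universal constants. The norm of $L^2(\mu)$ is $\|\cdot\|$, and $\mathcal H_0$ is the closure of $C_c^\infty(\Omega)$ in $H^1(\Omega,\mu)$. The Green operator is $Gb(x)=\mathbb E_x\int_0^\tau b(X_t)\,dt$. We use two standard facts [14, Chapters 1 and 4].

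**(P1)** The function $q$ lies in $H^1(\Omega,\mu)$, and $\int\nabla q\cdot\nabla v\,d\mu=0$ for $v\in\mathcal H_0$. A function $v\in H^1(\Omega,\mu)$ lies in $\mathcal H_0$ if it vanishes continuously on $\partial\Omega$, or if $v/w$ is bounded.

**(P2)** The operator $G$ is $\mu$-symmetric. If $\int|b|\,G|b|\,d\mu<\infty$ and $Gb$ is bounded, then $Gb\in\mathcal H_0$ and $\int\nabla Gb\cdot\nabla v\,d\mu=\int bv\,d\mu$ for $v\in\mathcal H_0$.

**Lemma 1.**

(a) *For bounded measurable $\varphi$, $\int\varphi(q)|\nabla q|^2d\mu=\int_0^1\varphi(z)\,dz$. In particular $\rho(\Omega)=1$.*

(b) *$w/4\le Ga\le w/2$.*

(c) *$\|v\nabla q/w\|\le2\|\nabla v\|$ for $v\in\mathcal H_0$.*

Part (c) is an instance of the supersolution construction of Hardy weights [10].

### 2.2. The transition path ensemble

Let $X^-,X^+$ be independent solutions of (1), started at $x$ and stopped at their exit times $\tau^\pm$. Write $X^-\oplus X^+$ for the reversal of $X^-$ followed by $X^+$. This path is reactive with probability $w(x)$. Let $\nu_x$ be its law conditioned on being reactive. Under $\nu_x$ the two halves are still independent.

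Consider the two-sided stationary process with marginal $\pi$, and let $\mathbf n$ be the intensity per unit time of its reactive segments. By definition, $\nu$ is $\mathbf n$ normalized to mass one. We also introduce the clock

$$
S(\gamma)=\int_0^{|\gamma|}a(\gamma_t)\,dt .
$$

**Lemma 2.** *The measure $\mathbf n$ has mass $\mathrm{cap}$. For measurable $\Phi\ge0$,*

$$
\mathbb E_\nu\int_0^{|\gamma|}\Phi(\gamma,t)\,dt=\int\mu(dx)\,\mathbb E_x\big[\Phi(X^-\oplus X^+,\tau^-);\ X^-\oplus X^+\text{ reactive}\big]. \tag{4}
$$

*The law of $S$ under $\nu$ does not depend on $d,V,A,B$. It has no atoms, and*

$$
\nu(S>s)+\nu(S<1/s)\le Ce^{-cs},\qquad s>0. \tag{5}
$$

The mass of $\mathbf n$ and identity (4) are forms of the rate and density formulas of [12, 22].

### 2.3. The shooting kernels

Let $\nu_x^+$ be the coupling of $\nu_x$ with itself that shares the backward half and has independent forward halves. Define $\nu_x^-$ with the roles of the halves exchanged. By (4), the accepted moves $(x,\gamma,\gamma')$ of the stationary chain have the sub-probability law

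$$
\frac{\sigma(x)w(x)\,\mu(dx)}{L(\gamma)\vee L(\gamma')}\times
\begin{cases}
w(x)\,(\nu_x\otimes\nu_x)(d\gamma,d\gamma') & \text{(two-way)},\\[2pt]
\tfrac12\big[q(x)\nu_x^++(1-q(x))\nu_x^-\big](d\gamma,d\gamma') & \text{(one-way)}.
\end{cases} \tag{6}
$$

This law is symmetric in $\gamma,\gamma'$, so $P$ is $\nu$-reversible. The Dirichlet form $\mathcal E(F)=\langle F,(I-P)F\rangle_\nu$ is one half of the integral of $(F(\gamma)-F(\gamma'))^2$ against (6).

A proposal is reactive with probability at most $1/2$. Hence the chain is lazy, and $0\le P\le I$ on $L^2(\nu)$.

## 3. Convergence theory for shooting

### 3.1. Assumptions on the transition state ensemble

**Assumption 1.** For a given $\eta\in(0,1/2]$, there are constants $K\ge1$ and $\Lambda,T>0$ such that:

(a) (single channel) inequality (2) holds;

(b) (resolution of the transition region) $\rho(|\nabla q|^2>\Lambda\sigma)\le(\eta/K)^2$;

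(c) (commitment time) $\mathbb P_\rho\big(\int_0^\tau\sigma(X_t)\,dt>T\big)\le(\eta/K)^2$.

For $\sigma\equiv1$, the time $1/\Lambda$ is the shortest scale on which the committor changes along a trajectory, and $T$ is the time needed to reach $A\cup B$ from a transition state. None of the conditions involves the time spent waiting in $A$.

### 3.2. Statement of main results: upper and lower bounds

**Theorem 1.** *Under Assumption 1, every measurable path functional $F$ with values in $[0,1]$ satisfies*

$$
\operatorname{Var}_\nu F\le CK\Lambda T\,\log\frac1\eta\,\log\frac K\eta\ \mathcal E(F)+C\eta\log\frac1\eta. \tag{7}
$$

*There is a universal $c_0>0$ such that, if Assumption 1 holds with $\eta=c_0(\delta/M)^4$, then*

$$
t_{\rm mix}(\delta,M)\le C(1+K\Lambda T)\,\log\frac{KM}\delta\,\log^2\frac M\delta. \tag{8}
$$

The next theorem shows that condition (a) is necessary.

**Theorem 2.** *Let $n=t_{\rm mix}(\delta,2)<\infty$. Suppose that $\Theta,t_*>0$ satisfy $G(\sigma w)\le\Theta w$ and $\nu(L<t_*)\le\delta/n$. Then*

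$$
K\Big(C\delta\log\frac1\delta\Big)\le C\Big(1+\frac{n\Theta}{t_*}\Big)\log^2\frac n\delta .
$$

For $\sigma\equiv1$, we have $Gw\le Gq\wedge G(1-q)$ and $Gq(x)=\mathbb E_x[\tau;X_\tau\in B]$. One may therefore take $\Theta$ to be twice the supremum of the mean exit times conditioned on the exit set.

**Corollary 1.** *Let $\sigma=a$. Put $K=K(c_0(\delta/M)^4)$ and $n=t_{\rm mix}(\delta,2)$. Then*

$$
t_{\rm mix}(\delta,M)\le CK\log^2\frac{KM}\delta\,\log^2\frac M\delta,\qquad K\Big(C\delta\log\frac1\delta\Big)\le Cn\log^3\frac n\delta .
$$

**Remark 1.** The additive term in (7) cannot be removed. For two-way shooting with $\sigma\equiv1$, the probability of leaving $\gamma$ is at most $|\gamma|^{-1}\int w(\gamma_t)\,dt$. By (4) and the support theorem, this is arbitrarily small on sets of positive $\nu$-measure, consisting of paths that linger near $A$. Testing with their indicators shows that $P$ has no $L^2$ spectral gap.

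## 4. Applications

### 4.1. Concave–convex barriers in any dimension

Write $x=(u,y)\in\mathbb R\times\mathbb R^{d-1}$, and let $A=\{u\le-R\}$ and $B=\{u\ge R\}$.

**Assumption 2.** There are constants $0<\alpha\le\beta$ such that:

(a) $\partial_u^2V\le-\alpha$ and $\nabla_y^2V\succeq\alpha I$ on $\overline\Omega$;

(b) $\|\nabla^2V\|_{\rm op}\le\beta$ on $\overline\Omega$, and $H:=\beta R^2\ge2$;

(c) $\partial_uV(-R,y)\ge0\ge\partial_uV(R,y)$ for all $y$.

Put $\kappa=\beta/\alpha$. On every line $y=\text{const}$, the larger of the two barrier heights lies between $H/(2\kappa)$ and $2H$.

**Proposition 1.** *Under Assumption 2:*

(a) *$|\nabla q|^2\le\beta$ on $\Omega$;*

(b) *$\mathbb P_x(\tau>t)\le2R\sqrt\alpha\,e^{-\alpha t}$ for all $x\in\Omega$ and $t\ge1/\alpha$;*

(c) *$K(0)\le C\kappa^3$.*

Define $U$ by $e^{U(y)}=\int_{-R}^Re^{V(u,y)}du$. This function is strongly convex; let $y_*$ be its minimizer.

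**Theorem 3.** *Let Assumption 2 hold and let $\sigma\equiv1$.*

(a) *With $\ell=\log(\kappa M/\delta)$, we have $t_{\rm mix}(\delta,M)\le C\kappa^4(\log H+\ell)\,\ell^3$.*

(b) *$t_{\rm mix}(1/4,2)\ge c\,\kappa^{-1}\log H$.*

(c) *Draw $u$ uniformly from $(-R,R)$ and, independently, $y\sim N(y_*,(2\kappa\beta)^{-1}I)$. Generate $X^-\oplus X^+$ from $(u,y)$, and repeat the whole procedure until this path is reactive. The expected number of attempts is at most $C\sqrt H$, and the resulting initial law has $M\le C(2\kappa)^{d+2}\log H$.*

By Proposition 1(b), each step simulates (1) for an expected time at most $C\alpha^{-1}\log H$. With part (c), the total simulated time including initialization is polynomial in $d,\kappa,H$ and $\log(1/\delta)$, in units of $1/\alpha$.

**Example 1 (continued).** For $\varepsilon\le1/2$, Assumption 2 holds with $\alpha=1/2$, $\beta=3/2$ and $R=\varepsilon^{-1/2}$. Therefore $c\log(1/\varepsilon)\le t_{\rm mix}(1/4,2)\le C\log(1/\varepsilon)$ for every $d$. ◊

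### 4.2. Generic potentials at low temperature

Now fix $d$ and consider (3) with compact $A,B$. The quantities $\rho$ and $a$ refer to the rescaled process, as in Example 1.

**Assumption 3.** The potential $V_0$ is smooth, tends to infinity at infinity, and $e^{-V_0}$ is integrable. There is a nondegenerate saddle $z$ of index one, which is the only critical point at its level. The sets $A$ and $B$ lie in distinct components $D_A,D_B$ of $\{V_0<V_0(z)\}$, and $z\in\partial D_A\cap\partial D_B$.

For $d\ge2$, this holds for any such confining Morse function with distinct critical values, when $A,B$ are small balls around two local minima.

**Theorem 4.** *Let Assumption 3 hold and fix $\delta,M$. There is $C_*=C_*(V_0,A,B,\delta,M)$ such that, for all small $\varepsilon$:*

(a) *If $\sigma=a$, then $t_{\rm mix}(\delta,M)\le C_*$.*

(b) *If $\sigma\equiv1$ and $\mathbb P_\rho(\tau>T)\le1/C_*$, then $t_{\rm mix}(\delta,M)\le C_*(1+T)$.*

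(c) *If $\sigma\equiv1$ and every critical point in $D_A\cup D_B$ lies in the interior of $A\cup B$, then $t_{\rm mix}(\delta,M)\le C_*\log(1/\varepsilon)$.*

## 5. Conclusion

For overdamped dynamics, the number of shooting moves is governed by the constant $K$ and by the time scales of one shot. For a single barrier, this replaces the exponential cost of direct simulation by a logarithmic number of moves.

The results concern exact simulation of (1) and initial laws with a square-integrable density. They do not cover inertial dynamics, time discretization, or a start from an arbitrary fixed path. The powers of $\kappa$ in Theorem 3 do not match, and we have not optimized them.

## References

1. C. Andrieu, A. Lee, S. Power, A. Q. Wang. Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* 50 (2022).
2. P. G. Bolhuis. Rare events via multiple reaction channels sampled by path replica exchange. *J. Chem. Phys.* 129 (2008), 114108.
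3. P. G. Bolhuis, D. Chandler, C. Dellago, P. L. Geissler. Transition path sampling: throwing ropes over rough mountain passes, in the dark. *Annu. Rev. Phys. Chem.* 53 (2002).
4. C. Borell. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30 (1975).
5. A. Bovier, M. Eckhoff, V. Gayrard, M. Klein. Metastability in reversible diffusion processes I. *J. Eur. Math. Soc.* 6 (2004).
6. H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).
7. F. Cérou, A. Guyader, T. Lelièvre, F. Malrieu. On the length of one-dimensional reactive paths. *ALEA* 10 (2013).
8. M. Cranston. Gradient estimates on manifolds using coupling. *J. Funct. Anal.* 99 (1991).
9. C. Dellago, P. G. Bolhuis, F. S. Csajka, D. Chandler, *J. Chem. Phys.* 108 (1998), 1964; C. Dellago, P. G. Bolhuis, D. Chandler, *ibid.*, 9236.
10. B. Devyver, M. Fraas, Y. Pinchover. Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon. *J. Funct. Anal.* 266 (2014).
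11. B. Efron, C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981).
12. W. E, E. Vanden-Eijnden. Towards a theory of transition paths. *J. Stat. Phys.* 123 (2006).
13. S. Falkner, A. Coretti, B. Peters, P. G. Bolhuis, C. Dellago. Revisiting shooting point Monte Carlo methods for transition path sampling. *J. Chem. Phys.* 163 (2025), 034105.
14. M. Fukushima, Y. Oshima, M. Takeda. *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter, 2011.
15. M. Hairer, A. M. Stuart, S. J. Vollmer. Spectral gaps for a Metropolis–Hastings algorithm in infinite dimensions. *Ann. Appl. Probab.* 24 (2014).
16. M. Häupl, S. Falkner, P. G. Bolhuis, C. Dellago, A. Coretti. An always-accepting algorithm for transition path sampling. arXiv:2602.13130.
17. O. Kallenberg. *Random Measures, Theory and Applications*. Springer, 2017.
18. H. Jung, K. Okazaki, G. Hummer. Transition path sampling of rare events by shooting from the top. *J. Chem. Phys.* 147 (2017).
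19. P. Kang, E. Trizio, M. Parrinello. Computing the committor with the committor: an anatomy of the transition state ensemble. arXiv:2401.05279.
20. Y. Kifer. The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point. *Israel J. Math.* 40 (1981).
21. T. Lindvall, L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. *Ann. Probab.* 14 (1986).
22. J. Lu, J. Nolen. Reactive trajectories and the transition path process. *Probab. Theory Related Fields* 161 (2015).
23. M. Negedly, S. Falkner, A. Coretti, C. Dellago. Correlation-free transition path sampling through shooting point generation guided by committor learning. arXiv:2609.20461.
24. M. Röckner, F.-Y. Wang. Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* 185 (2001).
25. T. S. van Erp. Efficiency analysis of reaction rate calculation methods using analytical models I: the 2D sharp barrier. arXiv:cond-mat/0605260.

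## Appendix A. Proof of the results from Section 2

### A.1. Proof of Lemma 1

(a) Let $\zeta(0)=0$ and $\zeta'=\varphi-\int_0^1\varphi$. Then $\zeta(1)=0$, so $\zeta(q)\in\mathcal H_0$. Apply (P1) with $v=\zeta(q)$.

(b) In the clock $\int|\nabla q(X_t)|^2dt$, the martingale $q(X_t)$ is a Brownian motion with generator $\partial_z^2$, stopped on leaving $(0,1)$. Hence $Ga=\psi(q)$, where $-\psi''=\mathbf 1_{[1/4,3/4]}$ and $\psi(0)=\psi(1)=0$.

The function $\psi$ is concave and symmetric about $1/2$, and $\psi'(0)=1/4$. On $[0,1/2]$ this gives $\psi\le z/4\le z(1-z)/2$. On the same interval $\psi'\ge(1-2z)/4$, which gives the lower bound.

(c) Direct computation gives $-\mathcal L\sqrt w=\frac{|\nabla q|^2}{4w^2}\sqrt w$. For $v\in C_c^\infty(\Omega)$, integration by parts then yields

$$
\|\nabla v\|^2-\tfrac14\|v\nabla q/w\|^2=\|\sqrt w\,\nabla(v/\sqrt w)\|^2\ge0 .
$$

The general case follows by density. ∎

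### A.2. Proof of Lemma 2

Given $X_0=x$, the past and the future of the stationary process are independent solutions of (1). Campbell's formula [17] therefore gives (4), with $\mathbf n$ in place of $\nu$ and $\pi$ in place of $\mu$.

Conditioned on exit through $B$, the Brownian motion of A.1(b) has generator $\partial_z^2+(2/z)\partial_z$. It is a three-dimensional Bessel process, run at speed two and stopped at $1$. Its occupation time $S_*$ of $[1/4,3/4]$ has the same law for all starting points below $1/4$, and $\mathbb ES_*=\int_{1/4}^{3/4}z(1-z)\,dz$.

The variable $S_*$ is at most the hitting time of $1$. It is at least the time needed to leave $(1/4,3/4)$ after first reaching $1/2$. Brownian exit estimates thus give (5) for $S_*$. Given the exit point, the latter time has a continuous law and is independent of the rest of $S_*$. So $S_*$ has no atoms.

Let $\iota(\gamma)>0$ be the first time at which $q(\gamma_t)=1/4$. For $\varphi\ge0$ and $r>0$, take $\Phi=r^{-1}\mathbf 1\{t<r\wedge\iota\}\,\varphi(S)$. On the right of (4), the indicator depends only on $X^-$. When it equals one, $q(x)<1/4$ and $S$ depends only on $X^+$. Consequently

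$$
\int(1\wedge\iota/r)\,\varphi(S)\,d\mathbf n=\mathbb E\varphi(S_*)\int(1\wedge\iota/r)\,d\mathbf n .
$$

Letting $r\downarrow0$ gives $\mathbf n(\varphi(S))=\mathbf n(1)\,\mathbb E\varphi(S_*)$.

Finally, $\mathbf n(S)=\int aw\,d\pi=\mathrm{cap}\cdot\mathbb ES_*$ by Lemma 1(a). Hence $\mathbf n(1)=\mathrm{cap}$, and $S$ has the law of $S_*$ under $\nu$. ∎

## Appendix B. Proof of the convergence results from Section 3

The proofs pass from a functional of the path to a function of the shooting point. Two points on the same path are linked by the Green kernel, which produces a nonlocal quadratic form. Lemma 3 converts this form into the local one in (2).

### B.1. Two lemmas

For $b\ge0$ and measurable $f:\Omega\to[0,1]$, define

$$
N_b(f)=\frac12\iint b(x)b(y)\,(f(x)-f(y))^2\,G(x,dy)\,\mu(dx).
$$

**Lemma 3.** *Let $\chi=Gb$, and suppose that $\chi/w$ is bounded above and away from zero. Then*

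$$
N_b(f)=\min_g\Big\{\int b\chi\,(f-g)^2d\mu+\|\chi\nabla g\|^2\Big\},
$$

*where $g$ ranges over the functions in $H^1_{\rm loc}(\Omega)$ with values in $[0,1]$.*

*Proof.* By Lemma 1(b), $\int b\chi\,d\mu$ is at most a multiple of $\int b\,Ga\,d\mu=\int a\chi\,d\mu<\infty$. So (P2) applies to $b$ and to $bf$. Put $\phi=G(bf)$. By symmetry of $G$, we have $N_b(f)=\int b\chi f^2d\mu-\|\nabla\phi\|^2$. Hence, for every $v\in\mathcal H_0$,

$$
N_b(f)+\|\nabla(v-\phi)\|^2=\int b\chi f^2d\mu-2\int bfv\,d\mu+\|\nabla v\|^2 .
$$

If $\|\chi\nabla g\|<\infty$, then $\chi g$ and $\chi g^2$ lie in $\mathcal H_0$ by (P1). The identity $|\nabla(\chi g)|^2=\chi^2|\nabla g|^2+\nabla\chi\cdot\nabla(\chi g^2)$ and (P2) give

$$
\|\nabla(\chi g)\|^2=\|\chi\nabla g\|^2+\int b\chi g^2d\mu .
$$

Taking $v=\chi g$ shows that $N_b(f)$ is at most the expression in braces. Equality holds for $g=\phi/\chi$. This choice is admissible, because $0\le\phi\le\chi$ and $\chi\nabla g=\nabla\phi-g\nabla\chi\in L^2(\mu)$. ∎

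Along a path, write $a_t=a(\gamma_t)$ and $f_t=f(\gamma_t)$, and put

$$
\Gamma=\iint_{s<t}a_sa_t(f_s-f_t)^2\,ds\,dt=S\,\min_{m\in\mathbb R}\int a_t(f_t-m)^2dt\ \le S^2. \tag{9}
$$

By (4) and the Markov property,

$$
\mathbb E_\nu\Gamma=\iint(1-q(x))\,q(y)\,a(x)a(y)\,(f(x)-f(y))^2\,G(x,dy)\,\mu(dx).
$$

Since $a$ is supported in $\Sigma$, we obtain

$$
\tfrac18N_a(f)\le\mathbb E_\nu\Gamma\le2N_a(f). \tag{10}
$$

The second lemma is used for the lower bounds. Fix $x\in\Omega$, generate $X^-\oplus X^+$ without conditioning, and apply steps 2 and 3 of Algorithm 1 at $x$. Let $\mathcal C$ be the event that the old and new paths are both reactive and that some discarded or new half meets $\Sigma$.

**Lemma 4.** *We have $\mathbb P_x(\mathcal C)\le48\,w(x)^2$. For any functional $Y\ge0$ of one trajectory, $\mathbb E_x[Y(X^\pm);\mathcal C]\le24\,w(x)\,\mathbb E_xY$.*

*Proof.* By symmetry assume $q(x)\le1/2$, so that $q(x)\le2w(x)$. A trajectory from $x$ meets $\Sigma$ with probability at most $4q(x)$.

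Let $\mathcal C'$ be the event that $X^-$ or a new trajectory meets $\Sigma$. It is independent of $X^+$ and has probability at most $12q(x)$. A new forward half that ends in $B$ must meet $\Sigma$, so

$$
\mathcal C\subset\mathcal C'\cap\{X^+\text{ ends in }B\}.
$$

The last event has probability $q(x)$ and is independent of $X^-$ and of $\mathcal C'$. All the bounds follow. ∎

### B.2. Proof of Theorem 1

Put $f(x)=\nu_x(F)$. By (4),

$$
D:=\mathbb E_\nu\int a_t\,(F(\gamma)-f_t)^2dt=\int aw\operatorname{Var}_{\nu_x}(F)\,d\mu .
$$

Using (5), choose $s_1=C\log(1/\eta)\ge1$ and $s_2=C\log(K/\eta)\ge1$ such that

$$
\nu(S<1/s_1)\le\eta,\qquad \mathbb E_\nu[S^2;S>s_2]\le(\eta/K)^2 .
$$

**Step 1: the Dirichlet form controls $D$.** For $x\in\Sigma$, each half is conditioned on an event of probability at least $1/4$. Thus

$$
p(x):=\nu_x(L>2T)\le8\,\mathbb P_x\Big(\int_0^\tau\sigma(X_t)\,dt>T\Big).
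$$

Write $\Delta F=F(\gamma)-F(\gamma')$. Under any coupling of $\nu_x$ with itself,

$$
\mathbb E(\Delta F)^2\le2T\,\mathbb E\frac{(\Delta F)^2}{L(\gamma)\vee L(\gamma')}+2p(x).
$$

Under $\nu_x\otimes\nu_x$ the left side equals $2\operatorname{Var}_{\nu_x}F$. Its values under $\nu_x^+$ and $\nu_x^-$ add up to at least $2\operatorname{Var}_{\nu_x}F$, by the Efron–Stein inequality [11] for the two independent halves.

Integrate against $aw\,\mu$ over $\Sigma\cap\{a\le\Lambda\sigma\}$, where $q,1-q$ and $w$ are bounded below, and compare with (6). On the rest of $\Sigma$, bound the variance by one. Assumption 1(b,c) gives

$$
D\le C\Lambda T\,\mathcal E(F)+C(\eta/K)^2. \tag{11}
$$

**Step 2: $D$ controls $N_a(f)$.** Take $m=F(\gamma)$ in (9), split according to whether $S\le s_2$, and use (10). This gives

$$
N_a(f)\le8s_2D+8(\eta/K)^2. \tag{12}
$$

**Step 3: $N_a(f)$ controls $\operatorname{Var}_\rho f$.** Let $g$ be the minimizer in Lemma 3 for $b=a$. Inequality (2) extends to $g$ by local mollification with a partition of unity, which preserves the range $[0,1]$. By Lemma 1(b),

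$$
\operatorname{Var}_\rho f\le2\rho\big((f-g)^2\big)+2\operatorname{Var}_\rho g\le CKN_a(f)+2\eta. \tag{13}
$$

**Step 4: return to paths.** With $m=\rho(f)$, identity (4) gives

$$
\mathbb E_\nu[S(F-m)^2]\le2D+2\int aw(f-m)^2d\mu\le2D+\operatorname{Var}_\rho f .
$$

Therefore $\operatorname{Var}_\nu F\le s_1(2D+\operatorname{Var}_\rho f)+\eta$. Insert (11)–(13) and note that $Ks_2(\eta/K)^2\le C\eta$. This proves (7).

**Step 5: iteration.** Write (7) as $\operatorname{Var}_\nu F\le\lambda\mathcal E(F)+r$, and put $v_n=\operatorname{Var}_\nu(P^nF)$. Since $0\le P\le I$, we have $v_n-v_{n+1}\ge\mathcal E(P^nF)$. The function $P^nF$ takes values in $[0,1]$, so

$$
v_{n+1}\le v_n\le\lambda(v_n-v_{n+1})+r .
$$

It follows that $v_n\le e^{-n/(1+\lambda)}+r$.

By Cauchy–Schwarz, $|\nu_0P^nF-\nu F|\le M\sqrt{v_n}$. If $c_0$ is small, then $r\le C\sqrt\eta\le\delta^2/(2M^2)$. This gives (8). ∎

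### B.3. Proof of Theorem 2

Let $f:\Omega\to[0,1]$ be smooth with $J=\|w\nabla f\|<\infty$. Define

$$
F(\gamma)=S^{-1}\int a_tf_t\,dt .
$$

This is the minimizing value of $m$ in (9). Take $s_1=C\log(1/\delta)$ and $s_2=C\log(n/\delta)$, with $C$ large.

**Step 1: from $f$ to $F$.** With $m=\nu(F)$, identity (4) gives

$$
\int aw(f-m)^2d\mu=\mathbb E_\nu[\Gamma/S]+\mathbb E_\nu[S(F-m)^2].
$$

Lemma 3 with $g=f$, together with (10), gives $\mathbb E_\nu\Gamma\le CJ^2$. Using $\Gamma/S\le S$ and (5), we obtain

$$
\operatorname{Var}_\rho f\le Cs_1\big(J^2+\operatorname{Var}_\nu F\big)+C\delta. \tag{14}
$$

**Step 2: use of mixing.** The probability density $1+F-\nu F$ is bounded by $2$. Starting the chain from it gives $\operatorname{Cov}_\nu(F,P^nF)\le\delta$. Since $I-P^n\le n(I-P)$,

$$
\operatorname{Var}_\nu F\le n\mathcal E(F)+\delta. \tag{15}
$$

**Step 3: bound on $\mathcal E(F)$.** An accepted move changes $F$ only on the event $\mathcal C$. Both this event and the law (6) are symmetric in $\gamma,\gamma'$. Hence, for one step of the stationary chain,

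$$
\mathcal E(F)\le2\,\mathbb E\big[(F(\gamma)-f(x))^2;\ \mathcal C\big].
$$

Put $Y_x(X)=\int_0^\tau a(X_t)(f(X_t)-f(x))^2dt$. By Jensen's inequality,

$$
(F(\gamma)-f(x))^2\le\frac{Y_x(X^-)+Y_x(X^+)}{S} .
$$

The event $\{L<t_*\}\cup\{S<1/s_2\}$ has probability at most $2\delta/n$. On its complement, apply (4) and Lemma 4:

$$
\mathcal E(F)\le\frac{4\delta}n+\frac{Cs_2}{t_*}\int\sigma(x)w(x)\,\mathbb E_xY_x\ \mu(dx).
$$

Let $b=a+\sigma w/\Theta$, so that $w/4\le Gb\le3w/2$. The last integral is at most $2\Theta N_b(f)$. By Lemma 3 with $g=f$, this is at most $C\Theta J^2$.

Combining with (14) and (15) gives

$$
\operatorname{Var}_\rho f\le Cs_1\big(1+ns_2\Theta/t_*\big)J^2+Cs_1\delta .\qquad∎
$$

### B.4. Proof of Corollary 1

For $\sigma=a$ we have $L=S$, and we may take $\Lambda=1$. The integral $\int_0^\tau a(X_t)\,dt$ is at most the exit time from $(0,1)$ of the Brownian motion in A.1(b). So we may take $T=C\log(K/\eta)$.

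Lemma 1(b) gives $G(aw)\le w/8$, and (5) allows $t_*=c/\log(n/\delta)$. Now apply Theorems 1 and 2. ∎

## Appendix C. Proof of the results from Section 4

In C.1 and C.2 we add a constant to $V$ so that $\mathrm{cap}=1$. Then $\mu=e^{-V}dx$.

### C.1. Proof of Proposition 1

**(a)** Put $s=u+R$. Assumption 2(b,c) gives

$$
-\partial_uV\le\beta s\quad\text{on }\overline\Omega. \tag{16}
$$

Let $k(s)=\sqrt\beta\int_0^se^{-\beta r^2/2}dr$. By (16), $\mathcal Lk\le0$, and $k(2R)\ge1$ because $H\ge2$. Optional stopping gives $q\le k(\operatorname{dist}(\cdot,A))$. Symmetrically, $1-q\le k(\operatorname{dist}(\cdot,B))$.

We pass to the interior by reflection coupling, as in [8, 21]. Run two coupled solutions from $x$ and $x'$ until they meet or one of them exits. Since $\Omega$ is convex, their distance $r_t$ has drift at most $\beta r_t$. Its quadratic variation is $8\,dt$.

The bounded increasing function $\omega(r)=\sqrt\beta\int_0^re^{-\beta s^2/8}ds$ satisfies $4\omega''+\beta r\omega'=0$. So $\omega(r_t)$ is a supermartingale. At the stopping time, the two values of $q$ differ by at most $k(r)\le\omega(r)$. Hence

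$$
|q(x)-q(x')|\le\omega(|x-x'|)\le\sqrt\beta\,|x-x'| .
$$

**(b)** Decompose the first coordinate of the noise as

$$
W^1_s=\sqrt\alpha\,(s\wedge\alpha^{-1})\,\xi+\widetilde W_s ,
$$

where $\xi$ is a standard Gaussian independent of $\widetilde W$. Fix $\widetilde W$ and the other coordinates of $W$. Compare the solutions from $x$ for two values $\xi>\xi'$. Let $(\hat u,\hat y)$ be their difference, and put $Q=\hat u^2-|\hat y|^2$.

The mixed second derivatives of $V$ cancel in $Q'$. While both solutions are in $\Omega$, Assumption 2(a) therefore gives

$$
Q'\ge2\alpha(\hat u^2+|\hat y|^2)+2v\hat u,\qquad v=\sqrt{2\alpha}\,(\xi-\xi')\,\mathbf 1_{\{s\le1/\alpha\}} .
$$

For small $s>0$ we have $\hat u\sim vs$ and $\hat y=O(s^2)$, so $\hat u>|\hat y|$. While this inequality holds, $(\sqrt Q)'\ge\alpha\sqrt Q+v$, so it persists. If both solutions survive to a time $t\ge1/\alpha$, then

$$
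2R>\sqrt{Q(t)}\ge\sqrt{2/\alpha}\,(\xi-\xi')\,e^{\alpha t-1}.
$$

The set of $\xi$ for which $\tau>t$ thus has diameter at most $\sqrt{2\alpha}\,Re^{1-\alpha t}$. The density of $\xi$ is at most $(2\pi)^{-1/2}$, and $e/\sqrt\pi<2$. This proves (b).

The argument used only Assumption 2(a). It applies equally to the exit time from any convex open subset of the slab on which that condition holds.

**(c)** Let $f:\Omega\to[0,1]$ be smooth with $J=\|w\nabla f\|<\infty$. We show that, for a suitable constant $m$, the field $(f-m)\nabla q$ is close to the gradient of an element of $\mathcal H_0$. It is also nearly orthogonal to all such gradients, so it must be small.

We use the Poincaré inequality with constant $1/\alpha$ for $\alpha$-strongly log-concave probability measures [6].

*Estimates on lines.* Fix $y$. Expanding $\int(\partial_u\varphi-\varphi\,\partial_uV)^2e^{-V}du\ge0$ gives

$$
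\alpha\int|\varphi|^2e^{-V}du\le\int|\partial_u\varphi|^2e^{-V}du\qquad\text{if }\varphi(\pm R)=0. \tag{17}
$$

For any $\varphi$, Cauchy–Schwarz gives

$$
\Big|\int\varphi\,du\Big|^2e^{-U}\le\int|\varphi|^2e^{-V}du. \tag{18}
$$

The probability measure $e^{V-U}du$ is $\alpha$-strongly log-concave. Under it, $\nabla_yV$ has mean $\nabla U$ and total variance at most $\beta^2/\alpha$. Since $\nabla^2U$ is the mean of $\nabla_y^2V$ plus the covariance of $\nabla_yV$,

$$
\alpha I\preceq\nabla^2U\preceq2\kappa\beta I. \tag{19}
$$

Define $h(u,y)=\int_{-R}^ue^{V-U}du'$. Then $\int(\partial_uh)^2e^{-V}du=e^{-U}$. Also $\nabla_yh$ vanishes at $u=\pm R$, and $\partial_u\nabla_yh=(\nabla_yV-\nabla U)e^{V-U}$. So (17) gives

$$
\int|\nabla h|^2e^{-V}du\le(1+\kappa^2)\,e^{-U}. \tag{20}
$$

*An approximate potential.* Let $\theta=\theta_0(q)$, where $\theta_0$ is a fixed smooth function equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,1]$. Then $|q-\theta|\le Cw$, and $|\nabla\theta|\le C\sqrt\beta\,w$ by part (a). Put

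$$
b=\int_{-R}^uf\,\partial_u\theta\,du',\qquad j=\int_{-R}^u\big(\partial_u\theta\,\nabla_yf-\partial_uf\,\nabla_y\theta\big)du',
$$

and let $g(y)=b(R,y)$ and $j_R(y)=j(R,y)$. Integration by parts in $u$ shows that

$$
\nabla b=f\nabla\theta+(0,j),\qquad\nabla g=j_R .
$$

Moreover $|\partial_uj|\le|\nabla\theta||\nabla f|$, so $\|\partial_uj\|\le C\sqrt\beta\,J$.

By (18), $g\in L^2(e^{-U}dy)$ and $\int|j_R|^2e^{-U}dy\le\|\partial_uj\|^2$. Let $m$ be the mean of $g$ under the normalized measure $e^{-U}dy$. By (19),

$$
\int(g-m)^2e^{-U}dy\le\alpha^{-1}\|\partial_uj\|^2\le C\kappa J^2. \tag{21}
$$

Now set

$$
v=b-m\theta-(g-m)h+(f-m)(q-\theta).
$$

This function vanishes continuously on $\partial\Omega$. Its gradient is $\nabla v=(f-m)\nabla q+\mathbf e$, where

$$
\mathbf e=(0,\,j-hj_R)-(g-m)\nabla h+(q-\theta)\nabla f .
$$

The function $j-hj_R$ vanishes at $u=\pm R$, and $\|j_R\,\partial_uh\|\le\|\partial_uj\|$. So (17) gives $\|j-hj_R\|\le2\alpha^{-1/2}\|\partial_uj\|$. The second term of $\mathbf e$ is bounded by (20) and (21), and the third has norm at most $CJ$. Altogether,

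$$
\|\mathbf e\|\le C\kappa^{3/2}J .
$$

In particular $\nabla v\in L^2(\mu)$. Then $v\in L^2(\mu)$ by (17), and $v\in\mathcal H_0$ by (P1).

*Near orthogonality.* For $\varphi\in C_c^\infty(\Omega)$, apply (P1) to $(f-m)\varphi$ and then use Lemma 1(c):

$$
\Big|\int(f-m)\nabla q\cdot\nabla\varphi\,d\mu\Big|=\Big|\int\varphi\,\nabla f\cdot\nabla q\,d\mu\Big|\le2J\,\|\nabla\varphi\| .
$$

By density, the resulting inequality also holds for $\varphi=v$. With $I=\|(f-m)\nabla q\|<\infty$, it gives

$$
I^2\le2J\,(I+\|\mathbf e\|)+I\,\|\mathbf e\| .
$$

Hence $I\le C\kappa^{3/2}J$, and $\operatorname{Var}_\rho f\le2I^2\le C\kappa^3J^2$. ∎

### C.2. Proof of Theorem 3

**(a)** By Proposition 1, Assumption 1 holds for $\eta=c_0(\delta/M)^4$ with

$$
K=C\kappa^3,\qquad\Lambda=\beta,\qquad T=C\alpha^{-1}(\log H+\ell).
$$

Apply (8).

**(b)** Put $t_0=(\log H)/(8\beta)$. We first show that reactive paths of duration at most $t_0$ are rare.

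Fix $x\in\Omega$, and let $E_0$ be the set of driving paths with $\sup_{s\le t_0}|W_s^1|\le Re^{-\beta t_0}/3$. By the reflection principle, $\mathbb P(E_0^c)\le2e^{-c\sqrt H}$. Let $E_A$ and $E_B$ be the sets of driving paths for which the solution from $x$ exits by time $t_0$ through $A$ and through $B$, respectively.

Suppose that $W\in E_A\cap E_0$ and $W'\in E_B\cap E_0$ are at finite Cameron–Martin distance $r$. By Gronwall's inequality, the two solutions stay within $re^{\beta t_0}/\sqrt\beta$ of each other until the first exit. By symmetry, suppose that this exit is through $A$.

Apply (16) and Gronwall's inequality to the other solution. Until it exits, its distance from $A$ is at most

$$
\Big(\frac{re^{\beta t_0}}{\sqrt\beta}+\frac{2\sqrt2}{3}Re^{-\beta t_0}\Big)e^{\beta t_0}\le\frac{rH^{1/4}}{\sqrt\beta}+R .
$$

This distance must reach $2R$, so $r\ge H^{1/4}$.

By Gaussian isoperimetry [4], of two sets at Cameron–Martin distance at least $r$, one has probability at most $e^{-r^2/8}$. Therefore $\mathbb P(E_A)\mathbb P(E_B)\le3e^{-c\sqrt H}$. Identity (4) now gives $\mathbb E_\nu[S;|\gamma|\le t_0]\le Ce^{-c\sqrt H}$. Since $\mathbb E_\nu S^{-1}\le C$ by (5), Cauchy–Schwarz yields

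$$
\nu(|\gamma|\le t_0)\le Ce^{-c\sqrt H}.
$$

Let $p$ be the probability that one step of the stationary chain changes $S$. Such a change requires the event $\mathcal C$. By (17), $\int w^2d\mu\le\alpha^{-1}\|\nabla q\|^2=\alpha^{-1}$. So (4) and Lemma 4 give

$$
p\le\nu(|\gamma|\le t_0)+\frac{48}{t_0}\int w^2d\mu\le\frac{C\kappa}{\log H}.
$$

Let $E$ be the event that $S$ lies below its median, so that $\nu(E)=1/2$. Start from $\nu_0=\nu(\cdot\mid E)$, whose density is at most $2$. Then $\nu_0P^n(E)\ge1-2np$, and hence $t_{\rm mix}(1/4,2)\ge1/(8p)$.

**(c)** Let $p_0$ be the density of the starting point $(u,y)$. By Proposition 1(a), every line $y=\text{const}$ meets $\Sigma$ in a set of length at least $1/(2\sqrt\beta)$. An attempt therefore succeeds with probability $p_0(w)\ge c/\sqrt H$. By (4), the output law satisfies

$$
\frac{d\nu_0}{d\nu}(\gamma)=\frac1{p_0(w)}\int_0^{|\gamma|}(p_0e^V)(\gamma_t)\,dt .
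$$

Put $Z_U=\int e^{-U}dy$. We bound the integrand using three estimates.

- By (P1) applied to $h-q$, and by (20), we have $1=\mathrm{cap}\le\|\nabla h\|^2\le2\kappa^2Z_U$.
- By (19), the Gaussian density of $y$ is at most $(2\kappa^2)^{(d-1)/2}e^{-U}/Z_U$.
- By Assumption 2(c), $\partial_uV$ vanishes at the maximizer of $V(\cdot,y)$. Assumption 2(b) then gives $e^{V-U}\le C\sqrt\beta$.

Together they give $d\nu_0/d\nu\le C\kappa^2(2\kappa)^{d-1}\beta\,|\gamma|$.

Finally, (4) and Proposition 1(b) give $\mathbb E_\nu[S;|\gamma|>t]\le2\sqrt He^{-\alpha t/2}$ for $t\ge2/\alpha$. By Cauchy–Schwarz, $\nu(|\gamma|>t)\le CH^{1/4}e^{-\alpha t/4}$. The $L^2(\nu)$ norm of $|\gamma|$ is thus at most $C\alpha^{-1}\log H$, and the claim follows. ∎

### C.3. Proof of Theorem 4

In this proof, constants may depend on $V_0,A,B$. Choose orthonormal coordinates with $z=0$, and normalize $V_0(0)=0$, so that

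$$
V_0=V_2+O(|x|^3),\qquad V_2(x)=-\tfrac12\lambda x_1^2+\tfrac12\sum_{i\ge2}\lambda_ix_i^2,\qquad\lambda,\lambda_i>0 .
$$

Orient the first axis so that $D_B$ lies on the side $x_1>0$ near $0$.

Let $q_\varepsilon$ be the committor of (3), extended by $0$ on $A$ and by $1$ on $B$. Let $q_0(\xi)$ be the $N(0,1/\lambda)$ distribution function evaluated at $\xi_1$. Put

$$
\mathcal D_\varepsilon(v)=\varepsilon^{1-d/2}\int|\nabla v|^2e^{-V_0/\varepsilon}dx,\qquad\mathrm{cap}_0=\int|\nabla q_0|^2e^{-V_2}d\xi .
$$

Then $\mathcal D_\varepsilon(q_\varepsilon)$ is the capacity of the rescaled process. The first two steps follow the capacity computation of [5].

**Step 1: a test function.** Let $Z=\{V_0\le0\}$. Every point of level zero other than $0$ is regular. Hence the disjoint sets $\overline{D_B}\setminus\{0\}$ and $Z\setminus\overline{D_B}$ are closed in $\mathbb R^d\setminus\{0\}$. Choose a smooth $\chi:\mathbb R^d\setminus\{0\}\to[0,1]$ with bounded support, equal to $1$ near the first set and to $0$ near the second.

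Take a small ball $O$ around $0$, disjoint from $A\cup B$, such that

$$
\lambda x_1^2+V_0\ge c|x|^2\ \text{ on }O,\qquad x_1\ne0\ \text{ and }\ \chi=\mathbf 1_{\{x_1>0\}}\ \text{ on }(Z\cap O)\setminus\{0\}.
$$

Let $\vartheta\in C_c^\infty(O)$ equal $1$ near $0$, and put

$$
\tilde q=\vartheta\,q_0(\cdot/\sqrt\varepsilon)+(1-\vartheta)\chi .
$$

By dominated convergence, a fixed ball around $0$ on which $\vartheta=1$ contributes $\mathrm{cap}_0+o(1)$ to $\mathcal D_\varepsilon(\tilde q)$. The remaining contribution is exponentially small, for the following reasons.

- Near $Z$ and inside $O$, we have $|\nabla\tilde q|^2\le C\varepsilon^{-1}e^{-\lambda x_1^2/\varepsilon}$.
- Near $Z$ and outside $O$, we have $\nabla\tilde q=0$.
- Elsewhere $V_0\ge c$, while $\nabla\tilde q$ is $O(\varepsilon^{-1/2})$ and has bounded support.

Hence $\mathcal D_\varepsilon(q_\varepsilon)\le\mathcal D_\varepsilon(\tilde q)\to\mathrm{cap}_0$.

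**Step 2: the matching lower bound.** Fix a small $r>0$. Choose a smooth connected domain, compactly contained in $D_A$, that contains $(-r,0)$ and a ball inside $A$. On this domain $V_0\le-c$, so Step 1 shows that $\nabla q_\varepsilon$ is exponentially small in unweighted $L^2$.

By the Poincaré and trace inequalities, $q_\varepsilon$ is exponentially small in $L^2$ on a fixed disc around $(-r,0)$ in $\{x_1=-r\}$. The same holds for $1-q_\varepsilon$ at $x_1=r$.

Fix $N$. Uniformly for $|x_\perp|\le N\sqrt\varepsilon$, Cauchy–Schwarz and Laplace's method give

$$
\int_{-r}^r|\partial_1q_\varepsilon|^2e^{-V_0/\varepsilon}dx_1\ge(1-o(1))\big(q_\varepsilon(r,x_\perp)-q_\varepsilon(-r,x_\perp)\big)^2\sqrt{\frac\lambda{2\pi\varepsilon}}\;e^{-V_2(0,x_\perp)/\varepsilon}.
$$

Integrate over $x_\perp$, let $\varepsilon\to0$, and then let $N\to\infty$. We obtain $\mathcal D_\varepsilon(q_\varepsilon)\to\mathrm{cap}_0$.

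**Step 3: parts (a) and (b).** By (P1),

$$
\mathcal D_\varepsilon(\tilde q-q_\varepsilon)=\mathcal D_\varepsilon(\tilde q)-\mathcal D_\varepsilon(q_\varepsilon)\to0 .
$$

The rescaled committors $q_\varepsilon(\sqrt\varepsilon\,\cdot)$ are precompact in $C^1_{\rm loc}$, by interior elliptic estimates. Every limit has gradient $\nabla q_0$ and takes values in $[0,1]$, so it equals $q_0$.

The densities of $\rho$ therefore converge almost everywhere to the corresponding probability density for $(V_2,q_0)$. By Scheffé's lemma, for every $p>0$ there is a fixed ball $O_p$ in the rescaled variable such that $\rho(O_p^c)\le p$ for small $\varepsilon$. On $O_p$, uniformly for small $\varepsilon$, both $|\nabla q|$ and the density of $\rho$ are bounded, and the density of $w^2\mu$ is bounded below.

Take $\eta=c_0(\delta/M)^4$. The Euclidean Poincaré inequality on $O_\eta$ gives (2), with $K$ independent of $\varepsilon$. Corollary 1 then proves (a).

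Taking $p=(\eta/K)^2$ gives Assumption 1(b) for $\sigma\equiv1$, with $\Lambda$ independent of $\varepsilon$. Theorem 1 then proves (b).

**Step 4: part (c).** By (b) and the tightness in Step 3, it suffices to show that $\mathbb P_x(\tau>C\log(1/\varepsilon))\to0$ uniformly for $|x|\le N\sqrt\varepsilon$, for each fixed $N$.

Shrink $O$ so that $\partial_1^2V_0\le-\alpha$ and $\nabla_\perp^2V_0\succeq\alpha I$ on it, for some $\alpha>0$, and so that $Z\cap\overline O\subset\overline{D_A}\cup\overline{D_B}$. Apply the proof of Proposition 1(b) to the rescaled ball. It shows that the process leaves $O$ by time $\alpha^{-1}\log(1/\varepsilon)$ with probability $1-O(\sqrt\varepsilon)$.

Stop the process at the earlier of these two times. By Itô's formula, the value of $V_0$ is then at most $C_N\varepsilon\log(1/\varepsilon)$ plus a martingale term of variance $O(\varepsilon\log(1/\varepsilon))$. The distance from the exit point to the compact set $Z\cap\partial O$ therefore tends to zero in probability.

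From any point of $Z\cap\partial O$, the gradient flow stays in $D_A\cup D_B$ at positive times and accumulates at critical points there. By hypothesis, it enters the interior of $A\cup B$. Solutions of (3) converge to this flow on bounded time intervals. By compactness, there is a fixed time within which a solution started near $Z\cap\partial O$ reaches $A\cup B$ with probability tending to one, uniformly in the starting point. The strong Markov property completes the proof. ∎
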